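\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Two-sided dispersion for the hyperbolic Landau Hamiltonian]{Two-Sided Dispersive Estimates at Every Field Strength for the Landau Hamiltonian on the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Wang, Zhang and Zheng recently proved that the absolutely continuous part of the Schr\"odinger flow in a constant magnetic field $B$ on the hyperbolic plane decays like $|t|^{-3/2}$, or like $|t|^{-1/2}$ if $B$ is a half-integer. Their constants depend on $B$ in an unspecified way. We determine the $L^{q'}\to L^q$ norm of this flow for all $2<q\le\infty$, $t\ne0$ and $B\in\R$, up to factors depending only on $q$. At large times it is comparable to
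\[
(1+|B|)^{-\min\{1-2/q,\,4/q\}}\,|t|^{-1/2}(1+\delta^2|t|)^{-1},\qquad \delta=\operatorname{dist}(B,\tfrac12+\Z).
\]
Thus the two rates belong to a single crossover law, and a strong field improves dispersion for every finite $q>2$. We also determine the order of the best Strichartz constants as functions of $B$. At half-integer fields, an admissible $L^p_tL^q_z$ estimate holds globally in time exactly when $p\ge4$.
\end{abstract}
\maketitle

\section{Introduction}

On the Euclidean plane, a constant magnetic field $B\neq0$ keeps every classical orbit on a circle. Correspondingly, the Landau Hamiltonian has pure point spectrum, and the $L^1\to L^\infty$ norm of its propagator is the periodic function $|B|/(4\pi|\sin Bt|)$. In negative curvature, a particle with enough energy escapes, and decay at large times becomes possible.

Let $\HH=\{z=x+iy:y>0\}$ be the hyperbolic plane, with area element $d\omega=y^{-2}dx\,dy$. Its Landau Hamiltonian
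\[
H_B=-y^2\Bigl(\partial_x-i\frac By\Bigr)^2-y^2\partial_y^2,\qquad B\in\R,
\]
is essentially self-adjoint on $C_c^\infty(\HH)$ \cite{Shubin}. The spectrum is absolutely continuous on $[E_*,\infty)$, where $E_*=B^2+\frac14$. Below $E_*$ there are only finitely many eigenvalues, the Landau levels \cite{Comtet,Fay}. We write $P_{ac}$ for the projection that removes them.

For $B=0$, dispersive and Strichartz estimates go back to Banica \cite{Banica} and Anker--Pierfelice \cite{AP}. For general $B$, Guo, Wang, Zhang and Zheng \cite[Theorem~1.1]{GWZZ} proved
\begin{equation}\label{eq:old}
\|e^{-itH_B}P_{ac}\|_{L^1\to L^\infty}\le C_B\begin{cases}|t|^{-1},&0<|t|\le1,\\ |t|^{-3/2},&|t|\ge1,\ B\notin\frac12+\Z,\\ |t|^{-1/2},&|t|\ge1,\ B\in\frac12+\Z.\end{cases}
\end{equation}
The last rate comes from a threshold resonance, as for Schr\"odinger operators on $\R^3$ \cite{JK}. For $B\notin\frac12+\Z$ they also obtained $L^q$ decay and Strichartz estimates, again with constants depending on $B$. This leaves open how the two rates are connected, what happens in a strong field, and which Strichartz estimates survive the resonance.

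We answer these questions with matching upper and lower bounds. Throughout,
\[
b=1+|B|,\qquad \delta=\operatorname{dist}(B,\tfrac12+\Z),\qquad \theta=1-\frac2q,\qquad \gamma=\min\Bigl\{\theta,\frac4q\Bigr\},
\]
and
\[
w(t)=t^{-1}\quad(0<t\le1),\qquad w(t)=t^{-1/2}(1+\delta^2t)^{-1}\quad(t>1).
\]

\begin{theorem}\label{thm:disp}
Let $2<q\le\infty$. For every $B\in\R$ and $t\ne0$,
\begin{equation}\label{eq:main}
\|e^{-itH_B}P_{ac}\|_{L^{q'}\to L^q}\sim\begin{cases}|t|^{-\theta}\bigl[(1+b|t|)^{-\theta}+(1+b^2|t|)^{-\gamma/2}\bigr],&|t|\le1,\\[3pt] b^{-\gamma}\,|t|^{-1/2}(1+\delta^2|t|)^{-1},&|t|\ge1,\end{cases}
\end{equation}
with constants depending only on $q$. In particular, $\|e^{-itH_B}P_{ac}\|_{L^1\to L^\infty}\sim w(|t|)$ with absolute constants.
\end{theorem}

\begin{remark}
The best constant in \eqref{eq:old} is therefore comparable to $\delta^{-2}$ if $\delta>0$, and to $1$ if $\delta=0$, however large the field is. A nearly resonant field behaves like a resonant one until $|t|\sim\delta^{-2}$. At half-integer fields, the $L^{q'}\to L^q$ rate $|t|^{-\theta/2}$ of \cite{GWZZ} improves to $|t|^{-1/2}$.
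\end{remark}

\begin{remark}
The exponent $\gamma$ changes form at $q=6$. For $q\ge6$, the large-time bound is saturated by data on a ball of radius comparable to $b^{-1}$. For $q\le6$, it is saturated by data on a tube of length comparable to $b$ around a horocycle. Horocycles are the classical orbits at the threshold energy.
\end{remark}

Next, let $\fS_{p,q}(B)$ be the best constant in
\[
\|e^{-itH_B}P_{ac}f\|_{L^p(\R;L^q(\HH))}\le \fS_{p,q}(B)\|f\|_{L^2(\HH)}.
\]

\begin{theorem}[Strichartz estimates]\label{thm:str}
Let $2\le p\le\infty$ and $2<q<\infty$. Then $\fS_{p,q}(B)$ is finite if and only if
\[
\frac1p+\frac1q\ge\frac12\qquad\text{and}\qquad\bigl(\delta>0\ \text{ or }\ p\ge4\bigr).
\]
In that case, with constants depending only on $p,q$ and with the convention $0^0=1$,
\begin{equation}\label{eq:str}
\fS_{p,q}(B)\sim b^{-\sigma}+b^{-\gamma/2}\,\delta^{-(\frac2p-\frac12)_+},\qquad \sigma=\min\Bigl\{\frac1p+\frac1q-\frac12,\ \frac12-\frac1q\Bigr\}.
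\end{equation}
If $(p,q)$ and $(\tilde p,\tilde q)$ both satisfy these conditions and $(p,\tilde p)\ne(2,2)$, then
\begin{equation}\label{eq:inh}
\Bigl\|\int_0^te^{-i(t-s)H_B}P_{ac}F(s)\,ds\Bigr\|_{L^p_tL^q_z}\le C_{p,\tilde p}\,\fS_{p,q}(B)\,\fS_{\tilde p,\tilde q}(B)\,\|F\|_{L^{\tilde p'}_tL^{\tilde q'}_z}.
\end{equation}
\end{theorem}

For example, the $L^4_{t,z}$ estimate holds with one constant for all $B\in\R$. We do not determine the dependence on $B$ of the $L^{\tilde q'}\to L^q$ norms with $\tilde q\ne q$, or of \eqref{eq:inh} when $p=\tilde p=2$. For fixed $B\notin\frac12+\Z$, both estimates are in \cite{GWZZ}.

The argument of \cite{GWZZ} subtracts the Landau levels from the full heat kernel. We work directly on the continuous spectrum, using a Mehler--Dirichlet formula of the type found by Koornwinder \cite{Koornwinder}. This separates the two roles of the field: $\delta$ enters through the Plancherel density, and $b$ through an oscillating factor. The propagator then turns out to be a scalar multiple of one fixed operator, plus a small error. At $q=6$ we estimate that operator by adapting Stein's analytic interpolation proof of the Stein--Tomas theorem \cite[Chapter~IX]{Stein}. Our lower bounds are variants of Knapp's example, and the use of the Kunze--Stein inequality follows \cite{AP}. Related $L^q$ bounds were obtained by Germain--L\'eger \cite{GL} for spectral projectors when $B=0$, and by Chabert--Lefeuvre \cite{CL} for eigenfunctions on compact hyperbolic surfaces in a strong field.

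Section~\ref{sec:prel} lists the standard tools, and Section~\ref{sec:spec} derives a formula for the kernel. The estimates and the test functions are in Section~\ref{sec:kernel}. Both theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on Lebesgue exponents and on indicated auxiliary parameters. They never depend on the field, the time or the spatial variables. We abbreviate $\|\cdot\|_{L^p\to L^q}$ to $\|\cdot\|_{p\to q}$. Complex conjugation exchanges $H_B$ and $H_{-B}$, and taking adjoints reverses time. We may therefore assume $B\ge0$, and we do so from now on.

\subsection{Geometry and convolution estimates}
For $z,z'\in\HH$ we write $r=d(z,z')$ and
\[
S=\sinh\frac r2=\frac{|z-z'|}{2\sqrt{yy'}}.
\]
A ball of radius $r$ has area $4\pi S^2$.

\begin{lemma}\label{lem:KS}
Let $2<q\le\infty$ and $\beta>2/q$. If the kernel of an operator $T$ is bounded in modulus by $(1+S/b)^{-\beta}$, then $\|T\|_{q'\to q}\lesssim_\beta b^{2/q}$.
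\end{lemma}

\begin{proof}
The case $q=\infty$ is trivial. For $q<\infty$, the Lorentz-space Kunze--Stein inequality states that $\|f*K\|_{L^q}\lesssim\|K\|_{L^{q,1}}\|f\|_{L^{q'}}$ for radial $K$; see \cite{Cowling} and \cite[Section~3]{AP}. By the area formula, the $L^{q,1}$ norm of our majorant is comparable to $\int_0^\infty S^{2/q-1}(1+S/b)^{-\beta}dS\sim b^{2/q}$.
\end{proof}

We also need the following case of \cite[Theorem~10.1]{KT}. It corresponds to the couple $(L^2,L^{6/5})$, decay exponent $4/3$ and interpolation parameter $3/4$, together with the inclusion $L^{4,2}\subset L^4$.

\begin{proposition}[Keel--Tao]\label{prop:KT}
If $\|V(t)\|_{2\to2}\lesssim1$ and $\|V(t)V(s)^*\|_{6/5\to6}\lesssim|t-s|^{-4/3}$ for all real $t\neq s$, then $\|V(t)f\|_{L^2_tL^4_z}\lesssim\|f\|_{L^2}$.
\end{proposition}

\subsection{Oscillatory integrals and Dawson's function}
For an interval $J$, put $\|h\|_{V(J)}=\sup_J|h|+\int_J|h'|$, and omit $J$ when $J=(0,\infty)$. This norm is unchanged by monotone changes of variable. For a real phase $\psi$, van der Corput's lemma \cite[Chapter~VIII, \S1]{Stein} gives
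\begin{equation}\label{eq:vdc}
\Bigl|\int_Je^{i\psi}h\Bigr|\lesssim\|h\|_{V(J)}\begin{cases}\lambda^{-1},&\text{if $\psi'$ is monotone and }|\psi'|\ge\lambda,\\ \lambda^{-1/2},&\text{if }|\psi''|\ge\lambda.\end{cases}
\end{equation}

Let $D(\xi)=\int_0^\infty e^{-\nu^2}\sin(\nu\xi)\,d\nu=\frac12e^{-\xi^2/4}\int_0^\xi e^{y^2/4}dy$. This is an odd entire function. For $\re\tau>0$, integration by parts gives
\begin{equation}\label{eq:flat}
\int_0^\infty e^{-\tau\nu^2}\cos(\nu\rho)\,\frac{\nu\,d\nu}{2\pi}=\frac1{4\pi\tau}\Bigl[1-\frac\rho{\sqrt\tau}D\Bigl(\frac\rho{\sqrt\tau}\Bigr)\Bigr].
\end{equation}
Writing $\int_0^\xi=\int_0^\infty-\int_\xi^\infty$ in the Fresnel integral and rotating the contour, we get, for $\xi\ge0$,
\begin{equation}\label{eq:fresnel}
D(e^{-i\pi/4}\xi)=-\frac{i\sqrt\pi}2e^{i\xi^2/4}+R(\xi),\qquad R(\xi)=\frac i2\int_0^\infty e^{-y^2/4-e^{i\pi/4}\xi y/2}\,dy.
\end{equation}
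For $\xi\ge0$ and each fixed $j\geq0$,
\begin{equation}\label{eq:symbol}
|D^{(j)}(\xi)|+|R^{(j)}(\xi)|\lesssim(1+\xi)^{-1-j},\qquad |\partial_\xi^j(\xi D(\xi)-1)|\lesssim(1+\xi)^{-2-j}.
\end{equation}
The bound for $R$ is immediate from its definition. The others follow by repeated integration by parts in \eqref{eq:flat} with $\tau=1$.

\section{Spectral theory of the Landau Hamiltonian}\label{sec:spec}

\subsection{Spectral resolution and spherical functions}
Set
\begin{gather*}
\Phi_B(z,z')=\exp\Bigl(2iB\arctan\frac{x-x'}{y+y'}\Bigr),\qquad \mu(\nu)=\frac{\nu\sinh2\pi\nu}{2\pi(\cosh2\pi\nu+\cos2\pi B)},\\
\varphi_\nu(r)=\bigl(\cosh\tfrac r2\bigr)^{-1-2i\nu}\,{}_2F_1\bigl(\tfrac12+i\nu-B,\tfrac12+i\nu+B;1;\tanh^2\tfrac r2\bigr).
\end{gather*}
For $\re\tau\ge0$, let $U_\tau=e^{-\tau(H_B-E_*)}P_{ac}$. Then $\|U_\tau\|_{2\to2}\le1$ and $e^{-itH_B}P_{ac}=e^{-itE_*}U_{it}$. By Fay's spectral resolution (\cite[Theorem~1.4]{Fay}; see also \cite[Section~3.1]{GWZZ}), for $\re\tau>0$ the kernel of $U_\tau$ is $\Phi_B(z,z')K_\tau(r)$, where
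\begin{equation}\label{eq:fay}
K_\tau(r)=\int_0^\infty e^{-\tau\nu^2}\varphi_\nu(r)\mu(\nu)\,d\nu.
\end{equation}

For $0<\rho<r$, define $v$, $X\in(0,\frac\pi2)$ and a measure $m_r$ by
\[
v=\sinh\frac\rho2,\qquad\cos X=\frac{\cosh(\rho/2)}{\cosh(r/2)},\qquad dm_r=\frac{d\rho}{\pi\sqrt{S^2-v^2}}=\frac2\pi\frac{|dX|}v.
\]
The last equality uses $\cosh(r/2)\sin X=\sqrt{S^2-v^2}$. We have
\begin{equation}\label{eq:mass}
\frac1{\cosh(r/2)}\le m_r((0,r))\le1,\qquad m_r((0,\rho))\le\frac\rho{2S}.
\end{equation}
For the first pair of inequalities, substitute $v=S\sin\vartheta$, which gives $dm_r=\frac2\pi\,d\vartheta/\cosh(\rho/2)$. For the last one, use $v\le S\rho/r$, which holds by convexity. Define
\[
\cA k(r)=\int_0^rk(\rho)\cos(2BX)\,dm_r(\rho)\quad(r>0),\qquad\cA k(0)=k(0).
\]

The next lemma is a case of the Mehler--Dirichlet formula for Jacobi functions \cite{Koornwinder}. We include a short proof.

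\begin{lemma}\label{lem:MD}
For real $\nu$, we have $\varphi_\nu=\cA(\cos\nu\rho)$. In particular, $|\varphi_\nu|\le\varphi_\nu(0)=1$.
\end{lemma}

\begin{proof}
Let $\alpha=\frac12+i\nu$ and $Z=\cosh\frac r2+Se^{i\vartheta}$. The binomial series and orthogonality give
\[
\varphi_\nu(r)=\frac1{2\pi}\int_{-\pi}^\pi Z^{-\alpha+B}\,\overline Z^{\,-\alpha-B}\,d\vartheta.
\]
For $0<\vartheta<\pi$, write $Z=e^{\rho/2+iX}$. Then $e^\rho=\cosh r+\sinh r\cos\vartheta$, so $\rho$ runs through $(-r,r)$ and $|d\vartheta|=e^{\rho/2}|d\rho|/(2\sqrt{S^2-v^2})$. The relation $|Z-\cosh\frac r2|=S$ becomes $\cosh\frac\rho2=\cosh\frac r2\cos X$. The integrand is $e^{-\alpha\rho+2iBX}$, and $\vartheta\mapsto-\vartheta$ changes the sign of $X$. Hence
\[
\varphi_\nu(r)=\frac1{2\pi}\int_{-r}^re^{-i\nu\rho}\cos(2BX)\frac{d\rho}{\sqrt{S^2-v^2}}.\qedhere
\]
\end{proof}

\subsection{The Plancherel density and the threshold crossover}
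The distance to the resonant fields enters through the theta function
\[
\Theta(s)=\sum_{n\in\Z}e^{-s(n+\frac12+B)^2}\sim(1+s^{-1/2})e^{-\delta^2s},\qquad s>0.
\]
The comparison follows from an integral test when $s\le1$, and by factoring out the largest term when $s\ge1$.

\begin{lemma}\label{lem:theta}
For $\re\tau\ge0$ and $\tau\ne0$, the kernel of $U_\tau$ is $\Phi_BK_\tau$, where $K_\tau=\cA k_\tau$ and
\begin{equation}\label{eq:k}
k_\tau(\rho)=\frac1{8\pi^{3/2}}\int_0^\infty\frac{\Theta(s)}{(\tau+s)^{3/2}}\Bigl(1-\frac{\rho^2}{2(\tau+s)}\Bigr)e^{-\frac{\rho^2}{4(\tau+s)}}\,ds.
\end{equation}
Its value on the diagonal, $\kappa(\tau):=K_\tau(0)=k_\tau(0)$, satisfies
\begin{equation}\label{eq:kappa}
|\kappa(\tau)|\sim\int_0^\infty\Theta(s)|\tau+s|^{-3/2}ds\sim w(|\tau|).
\end{equation}
\end{lemma}

\begin{proof}
For $\re\tau>0$, \eqref{eq:fay} and Lemma~\ref{lem:MD} give $K_\tau=\cA k_\tau$ with
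\begin{equation}\label{eq:kcos}
k_\tau(\rho)=\int_0^\infty e^{-\tau\nu^2}\cos(\nu\rho)\mu(\nu)\,d\nu.
\end{equation}
The partial fraction expansion of $\mu$ is
\[
\mu(\nu)=\frac1{2\pi^2}\sum_{n\in\Z}\frac{\nu^2}{\nu^2+(n+\frac12+B)^2}=\frac{\nu^2}{2\pi^2}\int_0^\infty e^{-s\nu^2}\Theta(s)\,ds.
\]
Inserting it and evaluating the Gaussian integral in $\nu$ yields \eqref{eq:k}. The right side of \eqref{eq:k} is jointly continuous in $(\tau,\rho)$ up to $\re\tau=0$, $\tau\neq0$, and $U_\tau$ is strongly continuous. Testing against compactly supported functions therefore extends the formula to imaginary $\tau$.

For fixed $\tau$, the numbers $(\tau+s)^{-3/2}$ lie in a sector of opening $3\pi/4<\pi$. Since $\Theta>0$, the first comparison in \eqref{eq:kappa} follows. For the second, use $|\tau+s|\sim|\tau|+s$ and the size of $\Theta$. The integral is comparable to $|\tau|^{-1}$ if $|\tau|\le1$, and to $|\tau|^{-3/2}\min\{|\tau|,\delta^{-2}\}$ if $|\tau|\ge1$.
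\end{proof}

For short times we use a second formula. Write $\mu(\nu)=\frac\nu{2\pi}+\mu_1(\nu)$. Then $|\mu_1(\nu)|\lesssim e^{-\nu}$ uniformly in $B$. This is clear for $\nu\ge1$, and for $\nu\le1$ it follows from $0\le\mu(\nu)\le\frac\nu{2\pi}\coth\pi\nu$. By \eqref{eq:flat}, \eqref{eq:kcos} and continuity,
\begin{equation}\label{eq:short}
\begin{gathered}
\kappa(\tau)=\frac1{4\pi\tau}+\int_0^\infty e^{-\tau\nu^2}\mu_1(\nu)\,d\nu,\qquad k_\tau(\rho)-\kappa(\tau)=-\frac{\rho\,D(\rho/\sqrt\tau)}{4\pi\tau^{3/2}}+e_\tau(\rho),\\
e_\tau(\rho)=\int_0^\infty e^{-\tau\nu^2}(\cos\nu\rho-1)\mu_1(\nu)\,d\nu.
\end{gathered}
\end{equation}
Both $e_\tau$ and $\partial_\tau e_\tau$ are $O(\rho^2)$, with $\rho$-derivatives $O(\rho)$. Consequently
\begin{equation}\label{eq:e}
\|e_\tau/v\|_V+\|\partial_\tau e_\tau/v\|_V\lesssim1.
\end{equation}

\section{Heat kernel and Schr\"odinger propagator}\label{sec:kernel}

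\subsection{Estimates for the radial transform}
Put $a(\rho)=\rho/v$. This function is smooth and decreasing on $[0,\infty)$, and $|a^{(j)}(\rho)|\lesssim(1+\rho)e^{-\rho/2}$ for $j\le2$.

\begin{lemma}\label{lem:A}
Let $h=k/v$.
\begin{enumerate}
\item[(a)] For every interval $J\subset(0,r)$, we have $\bigl|\int_Jk\cos(2BX)\,dm_r\bigr|\lesssim b^{-1}\|h\|_{V(J)}$.
\item[(b)] If $h\in C^2([0,\infty))$ and $h(0)=0$, then $|\cA k(r)|\lesssim b^{-3/2}S^{1/2}\|h'\|_V$.
\item[(c)] For $0<t\le1$, we have $|\cA(\rho e^{i\rho^2/4t})(r)|\lesssim t^{1/2}(1+bt)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integral is $\frac2\pi\int h\cos(2BX)\,dX$ over a subinterval of $(0,\frac\pi2)$. There, $\cos(2BX)$ has a primitive of size $O(b^{-1})$. Integrate by parts.

(b) Now the boundary terms vanish, because $h=0$ at $\rho=0$ and $X=0$ at $\rho=r$. Thus
\[
\cA k(r)=\frac1\pi\int_0^rh'(\rho)\frac{\sin(2BX)}B\,d\rho,
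\]
where the quotient means $2X$ if $B=0$. For $B\le1$ the quotient is bounded, and it suffices to note that $r\lesssim S^{1/2}$. For $B\ge1$, apply \eqref{eq:vdc} using
\[
-\frac{d^2X}{d\rho^2}=\frac{S^2\cosh(\rho/2)}{4(S^2-v^2)^{3/2}}\ge\frac1{4S}.
\]

(c) Regard $G=\rho^2$ as a function of $X$. We must bound $\int a\,e^{i\psi_\pm}dX$, where $\psi_\pm=G/(4t)\pm2BX$. Since $d\rho/dX=-2\cosh(r/2)\sin X/v$, we have $G'=-4a\cosh(r/2)\sin X$. Differentiating again gives
\begin{equation}\label{eq:concave}
-G''=4\rho\coth\frac\rho2+\frac{(G')^2}{2\rho}\Bigl(\frac12\coth\frac\rho2-\frac1\rho\Bigr)\ge8+\frac{c\,(G')^2}{1+\rho}
\end{equation}
with an absolute constant $c>0$. In particular $|\psi_\pm''|\ge2/t$, and \eqref{eq:vdc} gives the bound $t^{1/2}$. This is enough if $Bt\le1$.

Suppose $Bt>1$, so that $B\sim b$. Consider the $X$-interval on which $j\le\rho\le j+1$, where $j\ge0$ is an integer. On it, $a$ has $V$-norm $O((1+j)e^{-j/2})$. Since $|G'|$ is monotone, this interval splits into at most two subintervals, according to whether $|G'|\le4Bt$. Where $|G'|\le4Bt$, we have $|\psi_\pm'|\ge B$, and $\psi_\pm'$ is monotone. Where $|G'|>4Bt$, \eqref{eq:concave} gives $|\psi_\pm''|\gtrsim B^2t/(1+j)$. By \eqref{eq:vdc}, the whole integral is bounded by a constant times
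\[
\sum_{j\ge0}(1+j)e^{-j/2}\Bigl(\frac1b+\frac{(1+j)^{1/2}}{b\sqrt t}\Bigr)\lesssim\frac1{b\sqrt t}\sim\frac{t^{1/2}}{1+bt}.\qedhere
\]
\end{proof}

\subsection{Separation of the threshold profile}
Let $\Psi$ be the operator with kernel $\Phi_B\varphi_0$. The kernel of $U_\tau-\kappa(\tau)\Psi$ is $\Phi_B\cE_\tau$, where
\[
\cE_\tau=K_\tau-\kappa(\tau)\varphi_0=\cA\bigl(k_\tau-\kappa(\tau)\bigr).
\]

\begin{proposition}\label{prop:profile}
For every $t>0$ and $\tau\in\{t,it,-it\}$,
\begin{equation}\label{eq:sup}
\sup_r|\cE_\tau(r)|\lesssim\frac{w(t)}{1+bt}.
\end{equation}
If $\re\tau\ge0$, $|\tau|\ge1$ and $2<q\le\infty$, then
\begin{equation}\label{eq:err}
\|U_\tau-\kappa(\tau)\Psi\|_{q'\to q}\lesssim b^{-\theta}|\tau|^{-1}w(|\tau|).
\end{equation}
\end{proposition}

\begin{proof}
Let $t\le1$ first. By conjugation, we need only treat $\tau=t$ and $\tau=it$. By \eqref{eq:short} and \eqref{eq:fresnel}, $k_\tau-\kappa(\tau)$ is a linear combination, with absolute coefficients, of
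\[
e_\tau,\qquad t^{-3/2}\rho e^{i\rho^2/4t},\qquad t^{-3/2}\rho\,Q(\rho/\sqrt t)\quad\text{with } Q\in\{D,R\}.
\]
The first term contributes $O(b^{-1})$, by \eqref{eq:e} and Lemma~\ref{lem:A}(a). The second contributes $O(t^{-1}(1+bt)^{-1})$, by Lemma~\ref{lem:A}(c). The third is $O(t^{-1})$ by \eqref{eq:symbol}, so its transform is $O(t^{-1})$ by \eqref{eq:mass}. Its transform is also $O(b^{-1}t^{-3/2})$, by Lemma~\ref{lem:A}(a) and $\|a\,Q(\cdot/\sqrt t)\|_V\lesssim1$. All three contributions are thus $O(t^{-1}(1+bt)^{-1})$, which proves \eqref{eq:sup} for $t\le1$.

Now let $|\tau|\ge1$ and put $W=w(|\tau|)/|\tau|$. Differentiate \eqref{eq:k} in $\rho$, and use $|\tau+s|\ge|\tau|$, $\re(\tau+s)^{-1}\ge0$ and \eqref{eq:kappa}. This gives
\[
|k_\tau'(\rho)|\lesssim W\rho(1+\rho)^2,\qquad|k_\tau(\rho)-\kappa(\tau)|\lesssim W\rho^2(1+\rho)^2.
\]
Hence $h=(k_\tau-\kappa(\tau))/v$ satisfies $|h|+|h'|\lesssim W(1+\rho)^4e^{-\rho/2}$. For $S\le b$, Lemma~\ref{lem:A}(a) gives $|\cE_\tau(r)|\lesssim W/b$. For $S>b$, split the integral at $\rho_0=2\log(S/b)<r$. Using \eqref{eq:mass} on $(0,\rho_0)$ and Lemma~\ref{lem:A}(a) on $(\rho_0,r)$, we obtain
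\[
|\cE_\tau(r)|\lesssim W(1+\rho_0)^4\Bigl(\frac{\rho_0}S+\frac{e^{-\rho_0/2}}b\Bigr)\lesssim\frac WS\Bigl(1+\log\frac Sb\Bigr)^5.
\]
Therefore $|\cE_\tau(r)|\lesssim_\beta Wb^{-1}(1+S/b)^{-\beta}$ for all $r$ and every $0\le\beta<1$. This proves \eqref{eq:sup} for $t\ge1$, and Lemma~\ref{lem:KS} gives \eqref{eq:err}.
\end{proof}

\begin{remark}
Since $\sup|\varphi_0|=1$, \eqref{eq:sup} and \eqref{eq:kappa} show that
\[
\|e^{-itH_B}P_{ac}\|_{1\to\infty}=|\kappa(it)|\bigl(1+O((1+b|t|)^{-1})\bigr).
\]
By \eqref{eq:k}, as $|t|\to\infty$ this norm is asymptotic to $\frac{\sqrt\pi}{8\cos^2\pi B}|t|^{-3/2}$ if $\delta>0$, and to $\frac1{4\pi^{3/2}}|t|^{-1/2}$ if $\delta=0$.
\end{remark}

\subsection{Heat kernel}

\begin{proposition}\label{prop:heat}
For $0<t\le1$ and $2\le q\le\infty$, we have $\|U_t\|_{q'\to q}\lesssim t^{-\theta}(1+b^2t)^{-\gamma/2}$.
\end{proposition}

\begin{proof}
We have $\|U_t\|_{2\to2}\le1$, and $\|U_t\|_{1\to\infty}\le\kappa(t)\lesssim t^{-1}$ by \eqref{eq:fay} and Lemma~\ref{lem:MD}. Interpolation gives the bound $t^{-\theta}$. The bound $t^{-\theta}(b^2t)^{-\gamma/2}$ follows by interpolating each of these two estimates with
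\begin{equation}\label{eq:six}
\|U_t\|_{6/5\to6}\lesssim t^{-1}b^{-2/3}.
\end{equation}
It remains to prove \eqref{eq:six}.

Put $\ell(t)=(4\pi t\kappa(t))^{-1}$ and $A_t=U_t/\kappa(t)=4\pi t\ell(t)U_t$. By \eqref{eq:kappa} and \eqref{eq:short}, on $(0,1]$ we have $\ell\sim1$, $|\ell'|\lesssim1$ and $\ell(t)=1+O(t)$. Fix $t_0\in(0,1]$ and consider the analytic family
\[
T_\zeta=(\zeta+1)\int_0^{t_0}t^\zeta\,\partial_tA_t\,dt,\qquad-1<\re\zeta\le\tfrac12.
\]
Then $T_0=A_{t_0}$.

\emph{The $L^2$ bound.} On the range of $P_{ac}$, the operator $\partial_tA_t$ is a function of $E=H_B-E_*\ge0$. It equals $4\pi\eta(tE)+O(t)$ uniformly in $E$, where $\eta(x)=(1-x)e^{-x}$. The $O(t)$ term is integrable against $t^{\zeta}$ on the closed strip. For the main term,
\[
(\zeta+1)\int_0^{t_0}t^\zeta\eta(tE)\,dt=t_0^{\zeta+1}\eta(t_0E)-\int_0^{t_0}t^{\zeta+1}E\eta'(tE)\,dt.
\]
The right side is continuous in $\zeta$, and bounded by $\|\eta\|_V$, for $\re\zeta\ge-1$. So $T_\zeta$ extends weakly continuously to the closed strip, with $\|T_\zeta\|_{2\to2}\lesssim1+|\zeta|$.

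\emph{The kernel bound.} The kernel of $\partial_tA_t$ is $\Phi_B\,\cA\bigl(\partial_t(k_t/\kappa(t))\bigr)$. With $\xi=\rho/\sqrt t$, formula \eqref{eq:short} reads $k_t/\kappa(t)=1+\ell(t)[4\pi te_t-\xi D(\xi)]$. Setting $D_1=(\xi D)'$, we get
\[
\partial_t\frac{k_t}{\kappa(t)}=\frac{\ell(t)}{2t}\,\xi D_1(\xi)+\bigl[4\pi\partial_t(t\ell e_t)-\ell'(t)\,\xi D(\xi)\bigr].
\]
By \eqref{eq:symbol}, \eqref{eq:e} and Lemma~\ref{lem:A}(a), the transform of the bracket is $O(b^{-1}t^{-1/2})$.

We estimate the transform of $\xi D_1(\xi)$ in two ways. First, this function has the decreasing majorant $C(1+\rho/\sqrt t)^{-2}$, so the last inequality in \eqref{eq:mass} applies. Second, $h=\xi D_1(\xi)/v=t^{-1/2}a(\rho)D_1(\rho/\sqrt t)$ vanishes at $0$ and satisfies $\|h'\|_V\lesssim t^{-1}$ by \eqref{eq:symbol}, so Lemma~\ref{lem:A}(b) applies. Together these give, for $r>0$,
\[
|\cA(\xi D_1(\xi))(r)|\lesssim\min\bigl\{t^{1/2}S^{-1},\ b^{-3/2}S^{1/2}t^{-1}\bigr\}.
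\]
It follows that
\[
\int_0^1t^{1/2}\Bigl|\cA\Bigl(\partial_t\frac{k_t}{\kappa(t)}\Bigr)(r)\Bigr|\,dt\lesssim\frac1b+\int_0^{S/b}\frac{dt}S+\frac{S^{1/2}}{b^{3/2}}\int_{S/b}^\infty\frac{dt}{t^{3/2}}\lesssim\frac1b.
\]
Thus $\|T_\zeta\|_{1\to\infty}\lesssim(1+|\zeta|)b^{-1}$ when $\re\zeta=\frac12$.

Since $0=\frac13\cdot(-1)+\frac23\cdot\frac12$, Stein's interpolation theorem \cite{Stein56} gives $\|A_{t_0}\|_{6/5\to6}\lesssim b^{-2/3}$. Multiplying by $\kappa(t_0)\sim t_0^{-1}$ proves \eqref{eq:six}.
\end{proof}

\subsection{The threshold operator and wave packets}

\begin{proposition}\label{prop:Psi}
For $2<q\le\infty$, we have $\|\Psi\|_{q'\to q}\sim b^{-\gamma}$. Moreover, there is a set $\Omega$ with $\omega(\Omega)\sim b^{-2}$ such that $\re(\Phi_B\varphi_0)\ge\frac12$ on $\Omega\times\Omega$.
\end{proposition}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:heat} with $t=1$ and \eqref{eq:err} with $\tau=1$, since $\kappa(1)\sim1$ and $\gamma\le\theta$.

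Take $\Omega=\{|x|<\varepsilon/b,\ |y-1|<\varepsilon/b\}$. On $\Omega\times\Omega$ we have $\Phi_B=1+O(\varepsilon)$ and $X\le\arctan S\lesssim\varepsilon/b$. Hence $\varphi_0=\cA1=1+O(\varepsilon)$ by \eqref{eq:mass}. A small absolute $\varepsilon$ gives the stated property of $\Omega$. Testing on $\mathbf1_\Omega$ then yields
\[
\|\Psi\|_{q'\to q}\ge\tfrac12\,\omega(\Omega)^{2/q}\sim b^{-4/q}.
\]

It remains to show that $\|\Psi\|_{q'\to q}\gtrsim b^{-\theta}$. By the previous bound, we may assume that $B$ is large. Let $J_0,Y_0$ be the Bessel functions. The Mehler--Sonine integrals \cite[Eq.~(10.9.9)]{DLMF} give
\[
Z_B(\lambda):=\frac1\pi\int_0^\infty\cos\Bigl(\pi B-2\lambda\cosh\frac\rho2\Bigr)d\rho=\sin(\pi B)J_0(2\lambda)-\cos(\pi B)Y_0(2\lambda).
\]
We claim that
\begin{equation}\label{eq:bessel}
S\varphi_0(r)-Z_B(\lambda)\to0\quad\text{as }B\to\infty,\qquad\text{uniformly for }\lambda=B/S\in[\tfrac12,3].
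\end{equation}
Fix $\rho_1\ge1$. By Lemma~\ref{lem:A}(a), the range $\rho>\rho_1$ contributes $O(e^{-\rho_1/2})$ to $S\varphi_0(r)$. Integration by parts gives the same bound for the tail of $Z_B$. On $[0,\rho_1]$ we have $S\,dm_r=(1+o(1))\,d\rho/\pi$ and
\[
2BX=\pi B-2B\arcsin\frac{\cosh(\rho/2)}{\cosh(r/2)}=\pi B-2\lambda\cosh\frac\rho2+o(1).
\]
Letting $B\to\infty$ and then $\rho_1\to\infty$ proves \eqref{eq:bessel}.

The functions $J_0$ and $Y_0$ are linearly independent on $[2,4]$. By compactness of the unit circle, there is an absolute $c_0>0$ such that, for each $B$, some $\lambda_0\in[1,2]$ satisfies $|Z_B(\lambda_0)|\ge c_0$. The functions $Z_B$ are also uniformly Lipschitz on $[\frac12,3]$. Put
\[
\Omega_0=\{0<x<\varepsilon B,\ 1<y<1+\varepsilon\},\qquad\Omega_1=\Omega_0+2B/\lambda_0.
\]
For $z\in\Omega_1$ and $z'\in\Omega_0$, we have $B/S=\lambda_0+O(\varepsilon)$ and
\[
2B\arctan\frac{x-x'}{y+y'}=\pi B-2\lambda_0+O(\varepsilon)+O(B^{-2}).
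\]
By \eqref{eq:bessel}, the kernel of $\Psi$ on $\Omega_1\times\Omega_0$ equals
\[
\frac{\lambda_0}B\bigl[e^{i(\pi B-2\lambda_0)}Z_B(\lambda_0)+O(\varepsilon)+o(1)\bigr].
\]
Fix a small absolute $\varepsilon$ and take $B$ large. Both sets have area comparable to $B$. Testing on their indicator functions gives $\|\Psi\|_{q'\to q}\gtrsim B^{-1}B^{2/q}\sim b^{-\theta}$.
\end{proof}

For bounded times we use packets that travel along a horocycle.

\begin{lemma}\label{lem:packet}
Let $2<q\le\infty$, $0<t\le T$ and $\Gamma=t(1+bt)$. There is a function $f=P_{ac}f$ such that
\[
\|f\|_{L^2}\sim_T\Gamma^{1/2},\qquad\|f\|_{L^{q'}}\sim_T\Gamma^{1/q'},\qquad\|e^{-isH_B}f\|_{L^q}\gtrsim_T\Gamma^{1/q}\quad(|s|\le t).
\]
\end{lemma}

\begin{proof}
Write $y=e^u$, $D_x=-i\partial_x$ and $D_u=-i\partial_u$. Multiplication by $e^{-u/2}$ maps $L^2(\HH)$ unitarily onto $L^2(dx\,du)$. It turns $H_B-E_*$ into the Morse-type operator (compare \cite{Comtet})
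\[
L=D_u^2+(e^uD_x-B)^2-B^2=D_u^2+e^{2u}D_x^2-2Be^uD_x.
\]
Consider the functions whose Fourier transform in $x$ is supported in $\xi<0$. They form a reducing subspace for $L$. On it $L\ge0$, because $(e^u\xi-B)^2\ge B^2$. The Landau levels lie below $E_*$, so this subspace is contained in the range of $P_{ac}$.

Fix a nonzero $\chi_1\in C_c^\infty(-1,1)$ and a nonzero Schwartz function $\chi_2$ with Fourier transform supported in $(-2,-1)$. For $M\ge1$, set
\[
\alpha=M\sqrt t,\qquad\beta=Me^\alpha(\sqrt t+bt\alpha),\qquad g_s(x,u)=\chi_1\Bigl(\frac u\alpha\Bigr)\chi_2\Bigl(\frac{x+2Bs}\beta\Bigr).
\]
Since $g_s$ and $Lg_s$ are square integrable, essential self-adjointness puts $g_s$ in the domain of $L$. Also $i\partial_sg_s=-2BD_xg_s$, so
\[
\begin{aligned}
\|(i\partial_s-L)g_s\|_{2}&=\bigl\|\bigl(D_u^2+e^{2u}D_x^2-2B(e^u-1)D_x\bigr)g_s\bigr\|_2\\
&\lesssim\Bigl(\frac1{\alpha^2}+\frac{e^{2\alpha}}{\beta^2}+\frac{b\alpha e^\alpha}\beta\Bigr)\|g_0\|_2\lesssim\frac{\|g_0\|_2}{Mt}.
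\end{aligned}
\]
For a large absolute $M$, Duhamel's formula gives $\|e^{-isL}g_0-g_s\|_2\le\frac12\|g_0\|_2$ for $|s|\le t$.

Let $f_s=e^{u/2}g_s$ and $f=f_0$. Then $|(e^{-isH_B}f,f_s)|\ge\frac12\|f\|_{L^2}^2$. We have $\alpha\beta\sim_T\Gamma$, and $|u|\le M\sqrt T$ on the support of $f_s$. Thus $\|f\|_{L^2}^2\sim_T\Gamma$ and $\|f_s\|_{L^{q'}}\sim_T\Gamma^{1/q'}$. H\"older's inequality finishes the proof.
\end{proof}

\section{Dispersive and Strichartz estimates}\label{sec:proofs}

Write $U(t)=e^{-itH_B}P_{ac}$ and $N_q(t)=\|U(t)\|_{q'\to q}=\|U_{it}\|_{q'\to q}$. Estimates \eqref{eq:kappa} and \eqref{eq:err}, with Proposition~\ref{prop:Psi}, give
\begin{equation}\label{eq:longup}
\|U_\tau\|_{q'\to q}\lesssim b^{-\gamma}w(|\tau|),\qquad|\tau|\ge1,\ \re\tau\ge0.
\end{equation}
Choose $g\in C_c^\infty(\HH)$ with $\|g\|_{L^{q'}}=1$ and $\|\Psi g\|_{L^q}\gtrsim b^{-\gamma}$. Since $b^{-\theta}\le b^{-\gamma}$, the error in \eqref{eq:err} can be absorbed for large $|\tau|$. So there is $T_0\ge1$, depending only on $q$, such that
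\begin{equation}\label{eq:longlow}
\|U_\tau g\|_{L^q}\gtrsim b^{-\gamma}w(|\tau|),\qquad|\tau|\ge T_0,\ \re\tau\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
We may assume $t>0$.

\emph{Upper bounds.} For $t\ge1$, use \eqref{eq:longup}. For $t\le1$, put $c=\kappa(it)/\kappa(t)=O(1)$ and write
\[
U_{it}=(U_{it}-cU_t)+cU_t.
\]
The threshold profile cancels in the first term, whose kernel is $\Phi_B(\cE_{it}-c\,\cE_t)$. By \eqref{eq:sup}, this term has $L^1\to L^\infty$ norm $O(t^{-1}(1+bt)^{-1})$. It is also uniformly bounded on $L^2$. Interpolation bounds its $L^{q'}\to L^q$ norm by $Ct^{-\theta}(1+bt)^{-\theta}$. Proposition~\ref{prop:heat} bounds the second term.

\emph{Lower bounds.} For $t\ge T_0$, use \eqref{eq:longlow}. For $t\le T_0$, Lemma~\ref{lem:packet} gives
\begin{equation}\label{eq:low1}
N_q(t)\gtrsim t^{-\theta}(1+bt)^{-\theta}.
\end{equation}
By \eqref{eq:sup}, \eqref{eq:kappa} and Proposition~\ref{prop:Psi}, there is an absolute $\Lambda\ge1$ such that $\re(\Phi_BK_{it}/\kappa(it))\ge\frac14$ on $\Omega\times\Omega$ whenever $bt\ge\Lambda$. Testing on $\mathbf1_\Omega$ gives
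\begin{equation}\label{eq:low2}
N_q(t)\gtrsim b^{-4/q}w(t)\qquad\text{if }bt\ge\Lambda.
\end{equation}

Suppose $t\le1$. The first summand in \eqref{eq:main} is given by \eqref{eq:low1}. If $q\le6$ or $bt\le\Lambda$, the second summand is at most a constant times the first. Otherwise $\gamma=4/q$, the second summand is at most $t^{-1}b^{-4/q}$, and \eqref{eq:low2} applies.

Finally, suppose $1\le t\le T_0$, so that $w(t)\sim1$. Then \eqref{eq:low1} gives $N_q(t)\gtrsim b^{-\theta}$. We also have $N_q(t)\gtrsim b^{-4/q}$, by \eqref{eq:low2} if $b\ge\Lambda$ and by \eqref{eq:low1} if $b\le\Lambda$. Hence $N_q(t)\gtrsim b^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
\emph{Necessity and lower bounds.} Lemma~\ref{lem:packet} gives
\[
\fS_{p,q}(B)\gtrsim t^{1/p}\bigl(t(1+bt)\bigr)^{-\theta/2},\qquad0<t\le1.
\]
Letting $t\to0$ shows that $\frac1p+\frac1q\ge\frac12$ is necessary. Taking $t=b^{-1}$ and $t=1$ gives $\fS_{p,q}(B)\gtrsim b^{-\sigma}$.

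Next let $T\ge T_0$ and $f=U_Tg$. By \eqref{eq:longup}, $\|f\|_{L^2}^2=(U_{2T}g,g)\lesssim b^{-\gamma}w(T)$. By \eqref{eq:longlow},
\[
\|U(t)f\|_{L^q}=\|U_{T+it}g\|_{L^q}\gtrsim b^{-\gamma}w(T)\qquad(|t|\le T).
\]
Therefore
\[
\fS_{p,q}(B)\gtrsim b^{-\gamma/2}\,T^{1/p}w(T)^{1/2}.
\]
If $\delta=0$, letting $T\to\infty$ shows that $p\ge4$ is necessary. The second term in \eqref{eq:str} is obtained from $T=T_0$ when $p\ge4$, and from $T=T_0\delta^{-2}$ when $p<4$.

\emph{Upper bounds.} Assume the conditions of the theorem. Then $p<\infty$ and $\theta\le2/p$. By the $TT^*$ argument, $\fS_{p,q}(B)^2$ is the norm of
\begin{equation}\label{eq:TT}
F\mapsto\int_\R U(t-s)F(s)\,ds,\qquad L^{p'}_tL^{q'}_z\to L^p_tL^q_z.
\end{equation}
We estimate it through convolution with $N_q$, treating long and short time differences separately.

For $|t|\ge1$, we have $N_q(t)\lesssim b^{-\gamma}w(|t|)$. If $p\ge4$, then $w(|t|)\le|t|^{-2/p}$, and the Hardy--Littlewood--Sobolev inequality gives a contribution $O(b^{-\gamma})$. If $p<4$, then $\|w\|_{L^{p/2}(1,\infty)}\lesssim\delta^{1-4/p}$, and Young's inequality gives $O(b^{-\gamma}\delta^{1-4/p})$.

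For $|t|\le1$, put $\lambda=2\sigma=\min\{\frac2p-\theta,\theta\}$. We must show that the contribution is $O(b^{-\lambda})$. Since $\frac2p-\theta\le\frac2q$, we have $0\le\lambda\le\gamma\le\theta$. Theorem~\ref{thm:disp} gives
\begin{equation}\label{eq:Nshort}
N_q(t)\lesssim|t|^{-\theta}(1+b|t|)^{-\theta}+b^{-\lambda}|t|^{-\theta-\lambda/2}\lesssim b^{-\lambda}|t|^{-2/p}.
\end{equation}
For $p>2$, the Hardy--Littlewood--Sobolev inequality applies again. For $p=2$ and $q\ne4$, use Young's inequality and the middle expression in \eqref{eq:Nshort}. Its integral over $[-1,1]$ is $O(b^{-\lambda})$, because $\theta+\frac\lambda2<1$ and
\[
\int_0^1t^{-\theta}(1+bt)^{-\theta}dt\lesssim b^{-\min\{\theta,1-\theta\}}=b^{-\lambda}\qquad(\theta\ne\tfrac12).
\]

There remains $(p,q)=(2,4)$, where $\sigma=\frac14$ and this integral would lose a logarithm. Put $V_j(t)=\mathbf1_{[j,j+1)}(t)U(t)$ for $j\in\Z$. Theorem~\ref{thm:disp} with $q=6$ gives
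\[
\|V_j(t)V_j(s)^*\|_{6/5\to6}\lesssim\bigl(b^{1/2}|t-s|\bigr)^{-4/3}.
\]
After rescaling time by $b^{1/2}$, Proposition~\ref{prop:KT} yields $\|V_j(t)f\|_{L^2_tL^4_z}\lesssim b^{-1/4}\|f\|_{L^2}$. Decompose \eqref{eq:TT} into the blocks $V_jV_k^*$. Those with $|j-k|\le1$ have norm $O(b^{-1/2})$, and so does their sum, by the Cauchy--Schwarz inequality. In all other blocks $|t-s|\ge1$, so the long-time bound applies. This completes the proof of \eqref{eq:str}.

\emph{The inhomogeneous estimate.} The operator $F\mapsto\int_\R U(t)U(s)^*F(s)\,ds$ maps $L^{\tilde p'}_tL^{\tilde q'}_z$ to $L^p_tL^q_z$ with norm at most $\fS_{p,q}(B)\fS_{\tilde p,\tilde q}(B)$. If $(p,\tilde p)\ne(2,2)$, then $\tilde p'<p$. The Christ--Kiselev lemma \cite{CK} then allows the integral to be restricted to $s$ between $0$ and $t$, at the cost of a factor depending only on $p$ and $\tilde p$. This is \eqref{eq:inh}.
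\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.-P. Anker and V. Pierfelice, Nonlinear Schr\"odinger equation on real hyperbolic spaces. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26(5):1853--1869, 2009.

\bibitem{Banica} V. Banica, The nonlinear Schr\"odinger equation on hyperbolic space. \emph{Comm. Partial Differential Equations}, 32(10):1643--1677, 2007.

\bibitem{CL} A. Chabert and T. Lefeuvre, Zonal states and improved $L^\infty$ bounds for eigenfunctions of magnetic Laplacians on hyperbolic surfaces. arXiv:2603.12177, 2026.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations. \emph{J. Funct. Anal.}, 179(2):409--425, 2001.

\bibitem{Comtet} A. Comtet, On the Landau levels on the hyperbolic plane. \emph{Ann. Phys.}, 173(1):185--209, 1987.

\bibitem{Cowling} M. Cowling, Herz's ``principe de majoration'' and the Kunze--Stein phenomenon. In \emph{Harmonic Analysis and Number Theory (Montr\'eal, 1996)}, pages 73--88. Amer. Math. Soc., 1997.

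\bibitem{Fay} J. D. Fay, Fourier coefficients of the resolvent for a Fuchsian group. \emph{J. Reine Angew. Math.}, 293/294:143--203, 1977.

\bibitem{GL} P. Germain and T. L\'eger, Spectral projectors, resolvent, and Fourier restriction on the hyperbolic space. arXiv:2104.04126, 2021.

\bibitem{GWZZ} H. Guo, H. Wang, J. Zhang and J. Zheng, Long-time dispersion and threshold resonances for the Landau Hamiltonian on the hyperbolic plane. arXiv:2609.12999, 2026.

\bibitem{JK} A. Jensen and T. Kato, Spectral properties of Schr\"odinger operators and time-decay of the wave functions. \emph{Duke Math. J.}, 46(3):583--611, 1979.

\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120(5):955--980, 1998.

\bibitem{Koornwinder} T. Koornwinder, A new proof of a Paley--Wiener type theorem for the Jacobi transform. \emph{Ark. Mat.}, 13:145--159, 1975.

\bibitem{DLMF} NIST Digital Library of Mathematical Functions. \url{https://dlmf.nist.gov/}.

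\bibitem{Shubin} M. Shubin, Essential self-adjointness for semi-bounded magnetic Schr\"odinger operators on non-compact manifolds. \emph{J. Funct. Anal.}, 186(1):92--116, 2001.

\bibitem{Stein56} E. M. Stein, Interpolation of linear operators. \emph{Trans. Amer. Math. Soc.}, 83:482--492, 1956.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\end{thebibliography}
\end{document}
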